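# Large Gap Asymptotics for Planar Symplectic Ensembles with Holes of General Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar symplectic ensembles, including the quaternion Ginibre and induced spherical ensembles, and determine up to a factor $1+o(1)$ the probability that a Jordan domain crossing the real axis contains no eigenvalue. The potential and the boundary are real-analytic, and no rotational symmetry is assumed. All six coefficients of the expansion are explicit. The coefficient of $\log N$ depends on the shape of the hole through its renormalised hyperbolic area. The proof rests on a locality principle for the pre-kernel and on a Szegő theorem for Pfaffians.

## 1 Introduction and results

Hole probabilities entered non-Hermitian random matrix theory with the work of Grobe, Haake and Sommers [13] on discs in the complex Ginibre ensemble. Forrester [12] found the first four terms in the expansion of their logarithm. Charlier [9] reached the constant term for discs and annuli; see also [21]. In the symplectic class, the first terms were found in [4], and Byun and Park [8] obtained the expansion through the constant term for spherical caps.

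All these works start from a product formula, which requires the potential and the hole to be invariant under the same rotations. For holes of general shape, potential theory gives the leading coefficient in the complex class [1, 10].

Byun and Forrester [7] derived the scaling limits of the symplectic induced spherical ensemble and proposed its hole probability for further study. The Pfaffian structure matters most when the hole crosses the real axis. The problem is then governed by an indefinite form, whose reproducing kernel has no extremal property and does not decay along the axis. To our knowledge, no precise asymptotics are known in this situation without a product formula. We obtain them here for general potentials and shapes.

Write $z=x+iy$, $dA=dx\,dy/\pi$, $\Delta=\partial\bar\partial$ and $n=2N$. We call a function *even* if $f(\bar z)=f(z)$. For an even potential $Q$, which may depend on $N$, the planar symplectic ensemble has the law proportional to
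$$
\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2e^{-nQ(z_j)}\,dA(z_j).\tag{1.1}$$
Let $U$ be a Jordan domain with real-analytic boundary, symmetric about $\mathbb R$. We denote by $\mathcal P_N(U)$ the probability that no $z_j$ lies in $U$. We assume the following, with constants independent of $N$.

* **(A)** On a neighbourhood $\Omega$ of $\overline U$, the potential is real-analytic uniformly in $N$, and $\Delta Q\ge c>0$.
* **(B)** We have $\int(1+|z|^2)^ne^{-nQ}dA<\infty$. There is a subharmonic $\check Q\le\log(1+|z|^2)+C$ such that $(1+|z|^2)e^{-nQ}\le Ce^{-n\check Q}$ almost everywhere, while $|Q-\check Q|\le C/n$ and $\Delta\check Q\ge c$ on $\Omega$.

Condition (B) places the hole in the bulk. Suppose that $Q$ is a fixed lower semicontinuous potential with $Q\ge(1+\epsilon)\log(1+|z|^2)-C$, and that $\overline U$ lies in the interior of the droplet. Then (B) holds for large $N$, with $\check Q$ the solution of the usual obstacle problem. In the same way, it holds for the induced spherical ensembles of [7] at strong non-unitarity.

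Let $\sigma=\Delta Q\,1_U\,dA$, let $\nu=\varrho\,|dz|/2\pi$ be its balayage onto $\partial U$, and let $G_U(z,\zeta)\sim-\log|z-\zeta|$ be the Green function of $U$. Two numerical constants appear. With $M(x)=\int_0^\infty e^{xs-s^2/2}ds$, they are
$$
\alpha=\int_{\mathbb R}\Big(\log M-1_{x>0}\tfrac{x^2+\log2\pi}{2}+1_{x<0}\log|x|\Big)dx,\qquad
\beta=\int_{\mathbb R}\Big(\frac{M'''}{M}-1_{x>0}(x^3+3x)\Big)dx .
$$

The constant term is best written on the unit disc $\mathbb D$. Let $\langle\cdot\rangle$ be the average over the unit circle $\mathbb T$. Let $\mathrm{f.p.}\int$ be the constant term, as $\epsilon\to0$, of an integral over $|y|>\epsilon$. For a positive even function $B$ on $\overline{\mathbb D}$, put
$$
\mu=\int_{\mathbb D}B\,dA,\qquad b=B|_{\mathbb T},\qquad \rho(e^{i\theta})=\int_{\mathbb D}\frac{1-|z|^2}{|e^{i\theta}-z|^2}B\,dA,
$$
and let $h$ be the harmonic extension of $\log\rho$. With $\mathcal S(\phi)=\langle\phi\rangle+\frac14\int_{\mathbb D}|\nabla\phi|^2dA$, define
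$$
\begin{aligned}
\mathcal C[B]={}&\tfrac12\log\pi-\zeta'(-1)-\frac\beta6+\Big\langle\frac b\rho\Big\rangle+\tfrac12\mathcal S(h)-\tfrac13\mathcal S(\tfrac12\log B)-\frac{4\beta-3}{48}\langle\partial_r\log B\rangle\\
&+\tfrac14\big(h(1)+h(-1)\big)+\tfrac18\,\mathrm{f.p.}\!\int_{\mathbb D}\frac{\log B}{y^2}\,dA .
\end{aligned}
$$
For our hole, let $\psi:\mathbb D\to U$ be a conformal map which is real and increasing on $(-1,1)$, and set
$$
B=|\psi'|^2\,\Delta Q\circ\psi,\qquad \lambda=-\Delta\log\frac{\operatorname{Im}\psi}{y}.
$$
Both functions are real-analytic near $\overline{\mathbb D}$. Composing with a Möbius map, we normalise $\psi$ by $B(1)=B(-1)$. We write $G\lambda=\int G_{\mathbb D}(\cdot,\zeta)\lambda(\zeta)\,dA(\zeta)$.

**Theorem 1.1 (large gap asymptotics).** *Under (A) and (B), as $n=2N\to\infty$,*
$$
2\log\mathcal P_N(U)=C_1n^2+C_2\,n\log n+C_3n+C_4\sqrt n+C_5\log n+C_6+o(1),
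$$
*where*
$$
\begin{aligned}
C_1&=-\iint G_U\,d\sigma\,d\sigma,\qquad\qquad C_2=-\tfrac12\sigma(U),\\
C_3&=\big(1-\tfrac12\log2\pi\big)\sigma(U)+\tfrac12\int\log\Delta Q\,d\sigma-\int\log\varrho\,d\nu+\int\log|y|\,d(\nu-\sigma),\\
C_4&=\frac\alpha{2\pi}\oint_{\partial U}\sqrt{\Delta Q}\,|dz|,\qquad\qquad C_5=\frac13-\frac1{8\pi}\oint_{\partial U}\frac{dx}{y},\\
C_6&=\mathcal C[B]+\int_{\mathbb D}\lambda\Big(\tfrac12\log\frac{eB}{2\pi}-h-\log\frac{2|y|}{|1-z^2|}-G\lambda\Big)dA .
\end{aligned}
$$
*The boundary is oriented counterclockwise. If $Q$ depends on $N$, then so do the coefficients.*

**Remark 1.2.** By Green's formula, $\oint dx/y=\mathrm{f.p.}\int_Uy^{-2}dx\,dy$. This is twice the renormalised hyperbolic area of the upper half of $U$. Thus $C_5$ does not depend on the potential, but it is not topological. For an ellipse with semi-axis $p$ along $\mathbb R$ and semi-axis $q$ across it, the coefficient of $\log N$ in $\log\mathcal P_N$ is
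$$
\frac16+\frac p{8q}.
$$

**Remark 1.3.** For a centred disc and $Q=(1+\frac1N)\log(1+|z|^2)$, we have $\lambda=0$ and the integrals are elementary. Theorem 1.1 then agrees, constant included, with [8, Theorem 1.2] in the absence of point charges. The constants $\mathcal I_1,\mathcal I_2$ of that paper are $\alpha$ and $\beta/4$.

We do not treat holes with corners, multiply connected holes, or holes meeting the edge of the droplet, and we give no rate for the error term.

The rest of the paper is organised as follows. Section 2 derives Theorem 1.1 from three propositions, which are proved in Section 3. Appendix A contains two explicit computations.

## 2 Proof of Theorem 1.1

The proof has four steps.

1. Proposition 2.1 shows that the hole probability is local. This moves the problem to the sphere, with $\mathbb D$ as the hole.
2. Proposition 2.2 follows the partition functions, with and without the hole, along a deformation to a radial potential.
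3. Proposition 2.3 accounts for the harmonic part of the potential outside the hole.
4. Lemma 2.4 gives the starting value, a disc in the Ginibre ensemble.

For an even weight $w$ and an even integer $D$, let $\mathcal H=\mathrm{Pol}_D$ be the polynomials of degree less than $D$, and put
$$
[f,g]=\int f\bar g\,y\,w\,dA,\qquad Z(w)=\big|\det([z^j,z^k])_{j,k<D}\big|.
$$
By de Bruijn's formula, $Z(w)$ is the square of the partition function of (1.1) with $D/2$ points and weight $w$, up to a factor depending only on $D$; see [16]. Hence the squared hole probability is $Z(w1_{U^c})/Z(w)$.

The form has a reproducing kernel $\kappa$, defined by $[p,\kappa(\cdot,\zeta)]=p(\zeta)$. Up to a constant, $\kappa(z,\bar\zeta)$ is the usual pre-kernel. With $R(z)=y\,\kappa(z,z)w(z)$, a family of weights satisfies
$$
\partial_t\log Z(w_t)=\int R\,\partial_t\log w_t\,dA.\tag{2.1}
$$
In particular, $R$ is the density of the $D$ eigenvalues $z_j,\bar z_j$.

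We now build a model on the sphere from a positive even $B$ near $\overline{\mathbb D}$, which is either real-analytic, or smooth and radial. Write $z=e^{u/2+i\theta}$. Outside $\mathbb D$, the potential $\int_{\mathbb D}\log|z-\zeta|^2B\,dA(\zeta)$ equals $\mu u+2\operatorname{Re}F$, where
$$
F=\sum_{k\ge1}F_kz^{-k},\qquad F_k=-\frac1k\int_{\mathbb D}\zeta^kB\,dA .
$$
The function $\Theta=2\operatorname{Im}F|_{\mathbb T}$ satisfies $\Theta'=\rho-\mu$.

Since $\rho$ is real-analytic, $F$ continues across $\mathbb T$, and the interior potential continues to a solution of $\Delta Q_B=B$. For small $u\ge0$ we have
$$
Q_B=\mu u+2\operatorname{Re}F+W,\qquad W=\frac b2u^2+\frac\gamma6u^3+O(u^4),\qquad \gamma=b\big(1+\tfrac12\partial_r\log B\big).
$$
Fix a small $\delta>0$ and a large integer $\Lambda$. For $u\le2\delta$, replace $W$ by the regularised maximum of $W$ and $(\Lambda-\mu)\log\frac{1+e^u}{1+e^\delta}$. For $u\ge2\delta$, use the latter function alone. Then $W\ge0$, $W$ is unchanged near $\mathbb T$, and $Q_B$ defines a smooth metric of positive curvature and total mass $\Lambda$ on the sphere. We extend $B$ to $\mathbb C$ as $\Delta Q_B$.

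With $D=n\Lambda-2$, we call $w=e^{-nQ_B}$ a *spherical model*, and
$$
w=1_{|z|>1}\,e^{-n(\mu u+2\operatorname{Re}F+W)}
$$
an *exterior model*. We denote their determinants by $Z(Q_B)$ and $Z^{\rm ext}(F,W)$, and set $\mathcal P[B]^2=Z^{\rm ext}(F,W)/Z(Q_B)$. All estimates below are uniform over compact families of the data, which may therefore depend on $n$.

**Proposition 2.1 (locality).** *In the setting of Theorem 1.1, $\mathcal P_N(U)=\mathcal P[B+\lambda/n]\,(1+o(1))$.*

Let $f$ be an even, piecewise smooth $C^1$ function on the sphere, with $f(\infty)=0$ and $\Delta f$ compactly supported. We put
$$
\mathcal R(f)=n\int fB\,dA+\mathrm{f.p.}\!\int\Delta f\,\Big(\tfrac12\log B-\log|y|+\frac{\Delta\log B}{6nB}+\frac1{8nBy^2}\Big)dA .
$$

Let $B_0$ and $B_1$ have the same mass $\mu$, with $B_0$ radial. Construct both models with the same $\delta$ and $\Lambda$. Let $Q_t,W_t,B_t,b_t,\gamma_t$ be the linear interpolations, and let a dot denote $\partial_t$. The functions $F,\rho,h$ always refer to $B_1$. Note that $\dot W$ has compact support.

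**Proposition 2.2 (variation of the potential).** *Suppose that $B_1$ is radial or that $\dot b(\pm1)=O(1/n)$. Then the following hold uniformly for $t\in[0,1]$.*

*(a)* $\partial_t\log Z(Q_t)=-n\mathcal R_t(\dot Q)+o(1)$.

*(b) With $b=b_t$ and $\gamma=\gamma_t$,*
$$
\partial_t\log Z^{\rm ext}(F,W_t)=-n\mathcal R_t(\dot W1_{u>0})+\Big\langle\frac{\dot b}\rho\Big\rangle+\partial_t\Big\langle\alpha\sqrt{nb}-\frac{4\beta-3}{24}\frac\gamma b\Big\rangle-\frac16\Big\langle\frac{\gamma\dot b}{b^2}\Big\rangle+o(1).
$$

**Proposition 2.3 (Szegő theorem for Pfaffians).** *We have*
$$
\begin{aligned}
\log\frac{Z^{\rm ext}(F,W_0)}{Z^{\rm ext}(0,W_0)}={}&n^2\sum_{k\ge1}kF_k^2+n\big(F(1)+F(-1)\big)-n\Big\langle\rho\log\frac\rho\mu\Big\rangle+\Big\langle\frac{b_0}\rho\Big\rangle-\frac{b_0}\mu\\
&+\tfrac12\mathcal S(h)+\tfrac14\big(h(1)+h(-1)\big)-\log\mu+o(1).
\end{aligned}
$$

The answer on the disc will be
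$$
\begin{aligned}
\mathcal F_n[B]={}&-n^2\int_{\mathbb D}B\,GB\,dA-\frac\mu2n\log n+\alpha\sqrt n\,\langle\sqrt b\rangle+\frac7{12}\log n+\mathcal C[B]\\
&+n\Big(\mu\big(1-\tfrac12\log2\pi\big)-\langle\rho\log\rho\rangle+\int_{\mathbb D}B\Big(\tfrac12\log B-\log\frac{2|y|}{|1-z^2|}\Big)dA\Big).
\end{aligned}
$$

**Lemma 2.4 (the Ginibre disc).** *If $B$ is constant, then $2\log\mathcal P[B]=\mathcal F_n[B]+o(1)$.*

This lemma is proved in Appendix A.

*Proof of Theorem 1.1.* The function $f=\dot Q-\dot W1_{u>0}$ is the logarithmic potential of $\dot B1_{\mathbb D}$, which has mass zero. Hence $\int fB_t\,dA=\int_{\mathbb D}Q_t\dot B\,dA$. With $\varphi=\log B_t$, Green's formula gives
$$
\tfrac16\int_{\mathbb D}\dot\varphi\,\Delta\varphi\,dA=-\tfrac13\partial_t\mathcal S(\tfrac12\varphi)+\tfrac16\langle\gamma\dot b/b^2\rangle .
$$
Therefore, with all integrals over $\mathbb D$ and with respect to $dA$,
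$$
n\mathcal R_t(f)=\partial_t\Big[n^2\!\iint\log|z-\zeta|\,B_t(z)B_t(\zeta)+n\!\int B_t\big(\tfrac12\varphi-\log|y|\big)-\tfrac13\mathcal S(\tfrac12\varphi)+\tfrac18\,\mathrm{f.p.}\!\int\frac\varphi{y^2}\Big]+\frac16\Big\langle\frac{\gamma\dot b}{b^2}\Big\rangle .
$$
The last term cancels against the corresponding term in Proposition 2.2(b).

We integrate Proposition 2.2 over $t$ and add Proposition 2.3, using the identities
$$
\sum_kkF_k^2=-\iint\log|1-z\bar\zeta|\,B_1(z)B_1(\zeta),\qquad F(1)+F(-1)=\int(B_1-B_0)\log\frac{|1-z^2|}2 .
$$
The result is
$$
2\log\mathcal P[B_1]-2\log\mathcal P[B_0]=\mathcal F_n[B_1]-\mathcal F_n[B_0]+o(1).\tag{2.2}
$$

Choose a radial density with the same mass as $B+\lambda/n$ and with boundary value $B(1)=B(-1)$. Apply (2.2) first to pass from a constant to this density, and then to pass from this density to $B+\lambda/n$. By Proposition 2.1 and Lemma 2.4,
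$$
2\log\mathcal P_N(U)=\mathcal F_n[B+\lambda/n]+o(1).
$$

It remains to expand in $\lambda/n$. The function $2G\lambda$ is $\log(\operatorname{Im}\psi/y)$ minus the harmonic extension of its boundary values. This gives $C_1,\dots,C_4$ and $C_6$, together with $C_5=\frac7{12}-\frac12\int_{\mathbb D}\lambda\,dA$. Since $4\lambda=|\psi'|^2(\operatorname{Im}\psi)^{-2}-y^{-2}$, we have
$$
4\pi\int_{\mathbb D}\lambda\,dA=\oint_{\partial U}\frac{dx}y+2\pi,
$$
which gives the stated $C_5$. ∎

## 3 Proof of Propositions 2.1–2.3

A quantity is *negligible* if it is $O(n^{-k})$ for every $k$, and $\tilde O$ hides powers of $\log n$. Pointwise values of holomorphic functions and kernels are always estimated after multiplication by $w^{1/2}$ in each variable. We use the scales
$$
u_1=n^{-99/100},\qquad \ell=n^{-1/2}\log^2n,\qquad r_0=n^{-9/20}.
$$

### 3.1 A priori bounds and peak functions

Put $\|f\|^2=\int|f|^2(1+|z|^2)w\,dA$. Let $P$ be the orthogonal projection onto $\mathcal H$, and let $K$ be its Bergman density. With $T_f=PfP$ and $Y=y/(1+|z|^2)$, we have
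$$
\int fR\,dA=\operatorname{Tr}\big(T_Y^{-1}T_{Yf}\big).
$$
The operator $\mathcal Kv(\zeta)=[v,\kappa(\cdot,\zeta)]$ is a projection onto $\mathcal H$, symmetric for $[\cdot,\cdot]$. A point $z$ in a fixed bounded set is *regular* if $|\nabla\log w|\le Cn$ within distance $1/n$ of it.

The next lemma replaces the missing extremal property. The representation in part (a) is known; see [2].

**Lemma 3.1.**

*(a) We have $\kappa(z,\zeta)=\frac{z-\bar\zeta}{2i}L(z,\zeta)$, where $L$ is positive semi-definite and $L(z,\bar\zeta)$ is symmetric. Moreover, $|[\mathcal Kv,v']|\le D\|v\|\|v'\|$.*

*(b) At regular points, $\kappa=O(n^C)$ and $\mathcal Kv=O(n^C\|v\|)$.*

*(c) In spherical and exterior models, $\|T_Y^{-1}\|\le n^C$.*

*(d) In an exterior model, a disc of radius $\frac1{10}\min(n^{-1/2},u)$ about a point with $0<u\le C$ has $R$-mass $O(\log^2n)$.*

*Proof.* Integrating out all points but one in (1.1) gives $R=\mathrm{const}\cdot y^2w\,\mathbb E|p(z)|^2$. Here $p=\prod(z-z_j)(z-\bar z_j)$ is taken in the ensemble with one point fewer, and it has real coefficients. Polarisation gives the representation in (a), with $L=\mathrm{const}\cdot\mathbb E\,p(z)\overline{p(\zeta)}$ and
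$$
\int y^2L(z,z)w\,dA=D.
$$
The bound in (a) follows from the Cauchy–Schwarz inequality and $|z-\bar\zeta|^2\le(1+|z|^2)(1+|\zeta|^2)$.

By subharmonicity of $\log|p|$ and Jensen's inequality,
$$
|p(z)|^2\le Cn^4\int_{|\zeta-z|<1/n}(\operatorname{Im}\zeta)^2|p|^2\,dA.
$$
Thus $L(z,z)w\le n^C$ at regular points, and (b) follows.

For (c), the Hilbert–Schmidt norm of $T_Y^{-1}$ is at most $\int(1+|z|^2)^2L(z,z)w\,dA$. We use the last bound in the charts $z$ and $-1/z$. In an exterior model, we extend it to $1\le|z|\le1+2/n$ by applying the maximum principle to $L(z,z)e^{-2n\operatorname{Re}F(1/z)}$ in the disc $|z|\le1+2/n$.

For (d), let $A$ be the union of the disc and its reflection. On the doubled disc, the weight is comparable to the squared modulus of a zero-free holomorphic function. Hence the $j$th singular value of $1_AP$ is $O(e^{-cj})$. By Jensen's inequality and (c),
$$
\int_AR\,dA\le\log\frac{Z(we^{1_A})}{Z(w)}\le\sum_j\log(1+n^Ce^{-cj})=O(\log^2n).\qquad∎
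$$

We use Hörmander's theorem [14] in the following form. If $\phi$ is subharmonic on a planar domain, then the squared distance in $L^2(e^{-\phi})$ from $v$ to the holomorphic functions is at most $\int|\bar\partial v|^2e^{-\phi}/\Delta\phi$. The next lemma is a standard consequence; cf. [5].

**Lemma 3.2.** *Suppose that $\Delta\phi\ge cn$, either on a planar domain or on the sphere in its metric. Let $g\in L^2(e^{-\phi})$ be orthogonal to the holomorphic functions, and holomorphic outside a closed set $A$. Then the norm of $g$ over the points at distance at least $s$ from $A$ is $O(e^{-c'\sqrt n\,s}\|g\|)$.*

*Proof.* Let $\vartheta$ be $\epsilon\sqrt n$ times a truncated and mollified distance to $A$. We can arrange that $\vartheta=0$ near $A$, $|\nabla\vartheta|\le C\epsilon\sqrt n$ and $|\Delta\vartheta|\le C\epsilon n$. Apply Hörmander's theorem to $(e^\vartheta-1)g$ with the weight $\phi+\vartheta$, and pair the result with $g$. For small $\epsilon$, this gives
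$$
\int(e^\vartheta-1)|g|^2e^{-\phi}\le\tfrac12\int e^\vartheta|g|^2e^{-\phi}.\qquad∎
$$

Let $k$ be the reproducing kernel of such a weighted space at a point $z$ at distance at least $1/n$ from the boundary. Let $\chi$ be a cutoff about $z$ at scale $c\ell$. We call $\chi k$ a *peak function*. It has two properties.

* The function $\bar\partial(\chi k)$ is negligible. Indeed, apply Lemma 3.2 to the difference between $k$ and a reproducing bump of radius $1/n$.
* Up to a negligible error, $\chi k$ reproduces at $z$ any function $q$ that is holomorphic near $\operatorname{supp}\chi$ with norm $O(n^C)$ there. Indeed, apply Lemma 3.2 to $\chi q$ minus its projection.

We say that $v$ is *almost in* $\mathcal H$ if its distance to $\mathcal H$ is negligible. By Lemma 3.1(b), $\mathcal Kv-v$ is then negligible at every regular point near which $\bar\partial v$ is negligible.

In a spherical model, a compactly supported $v$ with negligible $\bar\partial v$ is almost in $\mathcal H$, by Hörmander's theorem. The same holds in the ensemble (1.1) when $v$ is supported in $\Omega$. To see this, take $\phi=n\check Q$ and use (B); entire functions in $L^2(e^{-n\check Q})$ have degree less than $n$. Exterior models are treated in Lemma 3.4 below.

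Suppose that $y\ge\ell$, and let $\chi k$ be a peak function at $z$ for the weight $yw$. If it is almost in $\mathcal H$, then evaluating $\mathcal K(\chi k)$ in two ways gives
$$
\kappa(\cdot,z)=\chi k+\text{negligible}.\tag{3.1}
$$
The same argument, with no restriction on $y$, applies to the Bergman kernel of $\mathcal H$. In particular, that kernel depends only on the weight near $z$, up to a negligible error.

### 3.2 Proof of Proposition 2.1

Choose a holomorphic $H$ near $\overline{\mathbb D}$, real on $\mathbb R$, such that
$$
2\operatorname{Re}H=Q\circ\psi-\tfrac1n\log(\operatorname{Im}\psi/y)-Q_{B+\lambda/n}.
$$
Under $p\mapsto(p\circ\psi)\psi'e^{-nH}$, the form of the original ensemble has the same density near $\overline{\mathbb D}$ as that of the spherical model. We give these two models the indices 1 and 2. Their norms are comparable near $\overline{\mathbb D}$.

*Step 1: the kernels agree.* We claim that
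$$
d(z,\zeta)=\kappa_1(z,\bar\zeta)-\kappa_2(z,\bar\zeta)
$$
is negligible for $z,\zeta$ near $\overline{\mathbb D}$. This function is holomorphic and antisymmetric. By (3.1), the claim holds if either variable is at distance at least $\ell$ from $\mathbb R$.

Near the real axis, change to the holomorphic coordinate in which $B+\lambda/n$ equals 1 on $\mathbb R$. Multiply all functions by a zero-free holomorphic factor, real on $\mathbb R$, to normalise the weight on the axis. By evenness, the density of the form in the strip $|y|\le C\ell$ becomes
$$
y\,e^{-2ny^2}(1+\eta),\qquad \eta=O(ny^4+y^2)=\tilde O(1/n).
$$
The reproducing kernel for $e^{-2ny^2}dA$ is $k_z(\zeta)=ne^{-n(\zeta-\bar z)^2/2}$. For holomorphic $q$ of polynomial size, integration by parts gives
$$
\int\chi\,q\,\overline{k_z}\,y\,e^{-2ny^2}dA=\frac i{2n}q'(z)+\text{negligible}.
$$
This is the local form of the differential equation for the pre-kernel used in [3, 7, 16].

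The function $\chi k_z$ is almost in both spaces, so $[d(\cdot,\zeta),\chi k_z]$ is negligible. It follows that
$$
|\partial_zd|\le\tilde O(n^{-1/2})\sup|d|+\text{negligible}
$$
in the strip, where the supremum is taken over a slightly larger set.

Now integrate, starting from $d(\zeta,\zeta)=0$ with $\zeta$ real. Move first along $\mathbb R$, then vertically in $z$, and finally vertically in $\zeta$. The factor $e^{-ny^2}$ decreases along the vertical segments. Hence $\sup|d|$ improves by a factor $\tilde O(n^{-1/2})$ each time we shrink the neighbourhood. Iteration from Lemma 3.1(b) proves the claim.

*Step 2: the determinants agree.* The squared hole probabilities are $\det(1-\mathcal K_i)$ on $L^2(\mathbb D)$. Step 1 alone is not enough, because these operators have exponentially large inverses.

Let $g_a$ be a basis of $\mathcal H_2$ that is orthonormal on $|z|>1$. Let $J$ map the standard basis of $\mathbb C^D$ to the functions $v_a=1_{\mathbb D}g_a$, and put $J^\dagger v=([v,v_a])_a$. The Woodbury formula gives
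$$
(1-\mathcal K_2)^{-1}=1+JAJ^\dagger,
$$
where $A$ is the inverse of the matrix of the exterior form. By Lemma 3.1(c), $\|A\|\le n^C$. With $\mathcal D=\mathcal K_1-\mathcal K_2$, the ratio of the two determinants is therefore
$$
\det\left(1-\begin{pmatrix}\mathcal D&\mathcal DJ\\AJ^\dagger\mathcal D&AJ^\dagger\mathcal DJ\end{pmatrix}\right).\tag{3.2}
$$

The function $f_a=(1-P_2)v_a=-(1-P_2)(g_a-v_a)$ has norm at most 1. By Lemma 3.2, it is negligible away from $\overline{\mathbb D}$. Take a fixed cutoff $\chi$ equal to 1 near $\overline{\mathbb D}$. Then $v_a-\chi f_a=\chi P_2v_a$ has negligible $\bar\partial$-derivative, so it is almost in both spaces.

The operator $1-\mathcal K_i$ annihilates $\mathcal H_i$. By Lemma 3.1(a) and (b), we may therefore replace $v_a$ by $\chi f_a$ in $\mathcal Dv_a$ and in $[\mathcal Dv_a,v_b]$, at negligible cost. By Step 1, every block in (3.2) is then negligible. The blocks have rank $O(n)$, so (3.2) equals $1+o(1)$. ∎

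### 3.3 Proof of Proposition 2.2(a)

We use two results on powers of a positive line bundle over the sphere, twisted by a fixed bundle. Let the norm have local density $e^{-nQ+g}dA$, and put $B=\Delta Q$.

* The Bergman density has a complete expansion in $1/n$ with local coefficients [20, Theorem 4.1.1]. It begins
$$
K=nB+\Delta\Big(\tfrac12\log B-g+\frac{\Delta\log B}{6nB}-\frac{\Delta g}{2nB}\Big)+O(n^{-2}).\tag{3.3}
$$
This is Lu's expansion [18], applied to the potential $Q'$ that solves $nQ'-\log\Delta Q'=nQ-g$ to the required order.
* For each $k$, we have $T_fT_{f'}=\sum_{j\le k}n^{-j}T_{C_j(f,f')}+O(n^{-k-1})$ in operator norm. The $C_j$ are bidifferential operators, and $C_0(f,f')=ff'$; see [6] and [20, Theorem 7.4.1].

Both expansions are uniform over compact families of smooth data. Integrating (3.3) to compute a free energy is a known device; see [17].

By the locality established in Section 3.1, both results hold in our models on any disc of radius $d\ge cr_0$ whose double avoids the wall $\mathbb T$. In the second result, one symbol should be supported in the disc. Indeed, rescale the disc to unit size, remove the affine part of $Q$, and extend the data to the sphere. The large parameter becomes $nd^2$.

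Likewise, (3.1) shows that $R$ is given by (3.3) with $g=\log|y|$, with error $O(n^{-2}|y|^{-6})$. This holds at points with $|y|\ge cr_0$ whose distance to the wall is at least $c\ell$. The next lemma continues this expansion across the axis.

**Lemma 3.3.** *Let $f$ be even and supported in a disc of radius $d$ as above, centred on $\mathbb R$. If $|\nabla^kf|\le C_kd^{-k}$ for all $k$, then*
$$
\int fR\,dA=\mathcal R(f)+O\big((nd^2)^{-2}\big).
$$

*Proof.* We rescale to $d=1$ and solve
$$
T_{Yf}=\tfrac12(T_YX+XT_Y)
$$
to high order, in the manner of Moser's trick.

The map $p\mapsto\overline{p(\bar z)}$ is an antiunitary symmetry. It follows that $C_j(Y,a)+C_j(a,Y)$ is real and odd in $y$ whenever $a$ is real and even. This function is therefore divisible by $Y$. Thus
$$
f_0=f,\qquad f_j=-\frac1{2Y}\sum_{i=1}^j\big(C_i(Y,f_{j-i})+C_i(f_{j-i},Y)\big)
$$
defines smooth even functions with support in that of $f$.

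The operator $X=\sum_{j\le k}n^{-j}T_{f_j}$ solves the equation with an error that is an arbitrarily high negative power of $n$ when $k$ is large. By Lemma 3.1(c), $\int fR\,dA=\operatorname{Tr}X$ up to such an error.

Inserting the expansion of $K$, we obtain a series $\sum_jn^{1-j}\int\mathcal D_jf\,dA$. Here $\mathcal D_jf$ is smooth, and $\mathcal D_j$ is a differential operator whose coefficients are smooth functions divided by powers of $y$.

Integrate by parts over $|y|>\epsilon$. The boundary terms have the form $a(\epsilon)-a(-\epsilon)$, where $a$ has a Laurent expansion at 0. They have no constant term, so
$$
\int\mathcal D_jf\,dA=\mathrm{f.p.}\!\int f\,\mathcal D_j^{\,t}1\,dA.
$$
Testing with functions supported off the axis identifies $\mathcal D_j^{\,t}1$ with the coefficients in (3.3) for $g=\log|y|$. One more integration by parts gives $\mathcal R(f)$. ∎

Proposition 2.2(a) now follows from (2.1) and a fixed partition of unity on the sphere. Near infinity we use the chart $-1/z$. This changes $\frac12\log B-\log|y|$ by a multiple of $\log|z|$, which contributes nothing because $\dot Q(\infty)=0$. ∎

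### 3.4 Proof of Proposition 2.2(b)

In exterior models we replace $1+|z|^2$ by $|z|^2$, both in the norm and in $Y$. We multiply all functions by $e^{-nF}$, and take densities with respect to $du\,d\theta/2\pi$. Then
$$
\mathcal H=e^{-nF}\mathrm{Pol}_D,\qquad\|g\|^2=\iint|g|^2e^{(2-n\mu)u-nW}du\,\frac{d\theta}{2\pi}.
$$
The space $\mathcal X$ of holomorphic functions on $|z|>1$ with finite norm is spanned by the $z^j$ with $j<D$. Put
$$
\xi_j=j+2-n\mu,\qquad\omega=e^{in\Theta},\qquad\rho_*=\tfrac12\min\rho .
$$
Let $\Pi$ and $\Pi_-$ be the projections of $L^2(\mathbb T)$ onto the modes $j\ge0$ and $j<0$, and let $H^2$ be the range of $\Pi$. The function $\bar F|_{\mathbb T}$ extends holomorphically to $\mathbb D$. Hence $g\in\mathcal X$ lies in $\mathcal H$ exactly when $\Pi_-\omega g=0$.

We call a mode *low* if $\xi_j\le-\rho_*n$, and let $E$ be the projection onto the low modes. Since $\Theta'=\rho-\mu$, non-stationary phase shows that $\|\Pi_-\omega(1-E)\|$ is negligible.

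**Lemma 3.4.**

*(a) For each Laurent polynomial $g\in\mathcal X$ there is a $g'$ with only low modes such that $g-g'\in\mathcal H$ and*
$$
\|g'\|\le\|g'\|_{L^2(\mathbb T)}\le2\|\Pi_-\omega g\|_{L^2(\mathbb T)} .
$$

*(b) Let $v$ have bounded support, with $\|v\|\le n^C$ and $\|\bar\partial v\|$ negligible. Suppose that, for every $k$, the norm of $(\partial_\theta-in\mu)^kv$ over $u\le1/n$ is $O(n^Cu_1^{-k})$. Then $v$ is almost in $\mathcal H$.*

*Proof.* The operator $\Pi_-\omega E\bar\omega\Pi_-$ differs negligibly from the identity on the range of $\Pi_-$. So we can take $g'=E\bar\omega\phi$ for a suitable $\phi$. The first inequality in (a) holds because $W\ge0$.

For (b), Hörmander's theorem gives a $g\in\mathcal X$ negligibly close to $v$. On $u\le1/n$ the factor $e^{-nW}$ is bounded below, and this region carries a fixed fraction of the norm of each low mode. Since $1/u_1$ is smaller than $n$ by a power of $n$, the function $Eg$ is negligible. Moreover, $\|(1-E)g\|_{L^2(\mathbb T)}\le n^C$. Now apply (a) to $(1-E)g$. ∎

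Part (b) justifies the use of Sections 3.1 and 3.3 in exterior models. We next describe the layer of width $n^{-1/2}$ along the wall. Put
$$
k_0(s)=\int_{\mathbb R}\frac{e^{xs-s^2/2}}{M(x)}dx,\qquad k_1(s)=\frac16\int_{\mathbb R}\frac{e^{xs-s^2/2}}{M(x)}\Big(\frac{M'''(x)}{M(x)}-s^3\Big)dx .
$$
As $s\to\infty$, both $k_0-1$ and $k_1-s$ have Gaussian decay. As $s\to0$, we have $k_0=s^{-2}+O(|\log s|)$ and $k_1=O(1)$.

**Lemma 3.5.** *Let $u_1\le u\le\ell$, $|y|\ge cr_0$ and $s=u\sqrt{nb(\theta)}$. Then*
$$
R=nb\Big(k_0(s)+\frac\gamma{b^{3/2}\sqrt n}\,k_1(s)\Big)+\tilde O\big(y^{-2}k_0(s)\big).
$$
*The same formula holds for $K$ at every $\theta$, with error $\tilde O(k_0(s))$.*

*Proof.* Fix a point with $y>0$ and angle $\theta_0$, and use the coordinate $u/2+i\theta$. A holomorphic factor removes $e^{(3/2-n\mu)u}$ and the linear part of $\log\sin\theta$ at $\theta_0$. Within distance $C\ell$ of the point, the density of the form becomes $e^{-nbu^2/2}(1+\eta)$, where $b=b(\theta_0)$ and
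$$
\eta=-\frac n2b'(\theta_0)(\theta-\theta_0)u^2-\frac n6\gamma u^3+\tilde O(n^{-1}y^{-2}).
$$
Cut $\eta$ off smoothly at scale $\ell$. The resulting weight on the half-plane $u>0$ satisfies the hypothesis of Lemma 3.2.

Let $P_0$ and $k^0$ be the Bergman projection and the kernel at our point when $\eta=0$. The Fourier transform in $\theta$ diagonalises $P_0$, and the mode $\xi$ has squared norm $(nb)^{-1/2}M(\xi/\sqrt{nb})$. The kernel for the perturbed weight is
$$
k=(1+P_0\eta)^{-1}k^0.
$$
The explicit formula for $k^0$ gives $\|\partial_\theta^jk^0\|=O(n^Cu_1^{-j})$ for each $j$. Since $P_0$ commutes with $\partial_\theta$ and $\partial_\theta^j\eta=O(\ell^{-j})$, the same bound holds for $k$. By Lemma 3.4(b), the peak function $\chi k$ is almost in $\mathcal H$, so (3.1) applies.

Finally, on the diagonal,
$$
k=k^0-(\eta k^0,k^0)+O(\|\eta\|_\infty^2k^0).
$$
By Lemma 3.2, we may remove the cutoff from the two cubic terms of $\eta$. The first contributes nothing, by the reflection about $\theta_0$. By Plancherel's theorem, the second gives $k_1$ once we multiply by the weight. The proof for $K$ is the same, without the factor $\sin\theta$. ∎

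Closer to the wall we need only the leading order. The following profile is that of the determinantal hard edge [11].

**Lemma 3.6.** *Let $\mathsf h=\int_0^{n\rho}\xi e^{-\xi u}d\xi$. Then $R-\mathsf h$ has norm $\tilde O(n^{15/16})$ in $L^1(u\le\ell)$.*

*Proof.* We first treat $K$. Fix a point $(u_0,\theta_0)$ with $n^{-2}\le u_0\le n^{-3/4}$. Let $a(\xi)$ be a cutoff at scale $n^{7/8}$ to the interval $(-n\rho(\theta_0),0)$, vanishing within $n^{7/8}$ of its ends. Put
$$
g=\sum_ja(\xi_j)|\xi_j|e^{\xi_ju_0/2}e^{-ij\theta_0}z^j .
$$
On $\mathbb T$, this function is negligible outside $|\theta-\theta_0|\le n^{-1/2}$. On that arc $n\Theta'$ varies by $O(\sqrt n)$, so $\Pi_-\omega g$ is negligible.

Lemma 3.4(a), the extremal property of $K$ and the inequality $W\ge0$ now give
$$
K(u_0,\theta_0)\ge e^{-nW}\sum_ja(\xi_j)|\xi_j|e^{\xi_ju_0}-\text{negligible}.
$$
This minorant is within $O(n^{7/8})$ of $\mathsf h$ in $L^1(u\le\ell)$. By (3.3), the mass of $K$ in $u\le\ell$ is $n\mu+\tilde O(\sqrt n)$, which matches that of $\mathsf h$. Hence $K-\mathsf h$ has norm $O(n^{7/8})$ in $L^1(u\le\ell)$.

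We now compare $R$ with $K$. Let $f$ be even with $|f|\le1$, let $|\tau|\le1$, and put $\epsilon=n^{-1/4}$. For the weight $we^{\tau f}$, the determinant $Z$ is the Gram determinant of the norm times $|\det T_Y|$. The logarithm of the Gram determinant increases from its value at $\tau=0$ by at most $\tau\int fK+D\tau^2$.

Write $H_f=(1-P)fP$, so that $\|H_f\|_{\rm HS}\le\sqrt D\,\|f\|_\infty$. We have $Y=-\operatorname{Im}(1/z)$, and $H_{1/z}$ has rank one. Since $H_{1/z}$ and $H_{1/\bar z}$ have the same Hilbert–Schmidt norm, $\|H_Y\|_{\rm HS}\le1$. Therefore
$$
|\partial_\tau\log\det(T_Y+i\epsilon)|=\big|\operatorname{Tr}(T_Y+i\epsilon)^{-1}H_Y^*H_f\big|\le\sqrt D/\epsilon .
$$
At $\tau=0$, Lemma 3.1(c) and the same Hankel estimate, applied to $(Y+i\epsilon)^{-1}$, give
$$
\log\frac{|\det(T_Y+i\epsilon)|}{|\det T_Y|}\le C\log n\,\operatorname{Tr}\frac{\epsilon^2}{T_Y^2+\epsilon^2}\le C\log n\Big(\int\frac{\epsilon^2K}{Y^2+\epsilon^2}+\frac{\sqrt D}\epsilon\Big)=\tilde O(n^{7/8}).
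$$
For every $\tau$ we have $|\det T_Y|\le|\det(T_Y+i\epsilon)|$. Since $\log Z$ is convex in $\tau$, we conclude that
$$
\tau\int f(R-K)\le D\tau^2+\tilde O(n^{7/8}).
$$
Taking $\tau=\pm n^{-1/16}$ proves the lemma. ∎

*Proof of Proposition 2.2(b).* By (2.1), we must evaluate $n\int\dot WR$. On $u\le u_1$ we have $n\dot W=O(n^{-49/50})$. Lemma 3.6 therefore allows us to replace $R$ there by
$$
\mathsf h=u^{-2}-\int_{n\rho}^\infty\xi e^{-\xi u}d\xi .
$$
The first term agrees with the main term of Lemma 3.5, up to a contribution $o(1)$. The second contributes
$$
-\Big\langle n\dot b\int_{n\rho}^\infty\xi^{-2}d\xi\Big\rangle+o(1)=-\langle\dot b/\rho\rangle+o(1).
$$

Suppose first that $\dot b(\pm1)=O(1/n)$. Let $d$ be the distance to $\{\pm1\}$. A partition of unity splits $\dot W$ into pieces of three kinds.

* **One piece supported in $d\le2r_0$.** There $|\dot W|\le Cr_0u^2$. By Lemma 3.1(d), its contribution from $u\ge u_1$ is $\tilde O(n^2r_0^5+nr_0^3)=o(1)$. Its contributions to $n\mathcal R$ and to (3.4) below are also $o(1)$.
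* **Dyadic pieces in discs of radius comparable to $d\ge r_0$, centred on $\mathbb R$.** These have size $O(d^3)$. By Lemma 3.3, their errors sum to $\sum nd^3(nd^2)^{-2}=O(1/(nr_0))$.
* **A remainder supported where $|y|\ge cd$ and $d\ge r_0$.** For $u\ge\ell$ we use (3.3), with total error $O(1/(nr_0))$. For $u_1\le u\le\ell$ we use Lemma 3.5. Its error term, and the lower-order terms of $\mathcal R$ in this layer, contribute $\tilde O(n^{-1/2}/r_0)$.

Altogether, $n\int\dot WR-n\mathcal R_t(\dot W1_{u>0})+\langle\dot b/\rho\rangle$ equals
$$
\Big\langle\sqrt{nb}\,\frac{\dot b}{2b}\int_0^\infty\! s^2(k_0-1)\,ds+\frac{\dot\gamma}{6b}\int_0^\infty\! s^3(k_0-1)\,ds+\frac{\gamma\dot b}{2b^2}\int_0^\infty\! s^2(k_1-s)\,ds\Big\rangle+o(1).\tag{3.4}
$$
By (A.1), the three integrals are $-\alpha$, $\beta-\frac34$ and $\frac7{12}-\frac\beta3$. This proves the assertion in this case.

Suppose now that $B_1$ is radial, so that $F=0$. Put $m(\xi)=\int_0^\infty e^{\xi u-nW}du$. Then $K=\sum_je^{\xi_ju-nW}/m(\xi_j)$, and the angular average of $R$ is twice the same sum over even $j$.

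On the part of the support of $\dot W$ where $u\ge u_1$, the summand is negligible near both ends of the range. Its $k$th derivative in $\xi$ gains a factor $\tilde O(n^{-k/2})$, because the derivatives of $\log m$ are cumulants of $u$. The alternating sum is therefore negligible, and we may replace $R$ by $K$.

For $K$, the expansion (3.3) and Lemma 3.5 hold at every angle. The terms of $\mathcal R$ involving $y$ vanish on $\dot W1_{u>0}$, since $\log|z|$ is harmonic and $\mathrm{f.p.}\langle\sin^{-2}\theta\rangle=0$. We obtain (3.4) again. ∎

### 3.5 Proof of Proposition 2.3

*Step 1: reduction to the circle.* Let $m$ be as above, with $W=W_0$. Let $S$ be multiplication by $\sin\theta$ on $L^2(\mathbb T)$. If $\mathsf c_j>0$ and $\mathsf c_j\mathsf c_{j+1}=m(\xi_j)$, then
$$
[g,g']=(S\mathsf cg,\mathsf cg')_{L^2(\mathbb T)},
$$
where $\mathsf c$ acts as a Fourier multiplier. For a subspace $\mathcal V$ of dimension $D$, put $\Sigma(\mathcal V)=2^D|\det P_{\mathcal V}SP_{\mathcal V}|$. Then $\Sigma(\mathrm{Pol}_D)=1$ and $\Sigma(\omega\mathcal V)=\Sigma(\mathcal V)$. With Gram determinants taken in $L^2(\mathbb T)$,
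$$
Z^{\rm ext}(F,W_0)=2^{-D}\,\mathrm{Gram}\big(\mathsf c\,e^{-nF}z^j\big)_{0\le j<D}\;\Sigma(\mathsf c\mathcal H).\tag{3.5}
$$

On the window $I=[-\max\rho-1,-\rho_*/4]$, the function $\log(n\,m(nx))$ has bounded derivatives of all orders. It equals
$$
-\log|x|-\frac{b_0}{nx^2}+O(n^{-2}).\tag{3.6}
$$
Inverting $1+e^{\partial_\xi}$ near frequency zero gives a smooth solution of the recursion for $\log\mathsf c_j$ on the window, up to a negligible error. We start the exact recursion from this solution.

It follows that there is an $f$, bounded in $C_c^\infty(-\infty,0)$ and given by (3.6) on $I$, such that
$$
n\mathsf c_j^2=e^{f(x_j)}\quad\text{whenever}\quad x_j:=(j+\tfrac32)/n-\mu\in I.
$$
Put $\hat{\mathsf c}_j=n^{-1/2}e^{f(x_j)/2}$ for all $j$.

Since $m$ is increasing, $\mathsf c_{j+2}\ge\mathsf c_j$. Thus $\mathsf c_j\le n^C$ to the left of the window, and $\mathsf c_j\ge n^{-C}$ to its right. Elements of $\mathcal H\subset\bar\omega H^2$ have negligible components to the left of the window. By Lemma 3.4(a), for $x_j\ge-\rho_*/2$ the space $\mathcal H$ contains $z^j$ plus a negligible combination of low modes.

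Consequently, replacing $\mathsf c$ by $\hat{\mathsf c}$ moves the subspace $\mathsf c\mathcal H$ negligibly. It multiplies the Gram determinant in (3.5) by a factor that is independent of $F$, up to a negligible relative error.

*Step 2: weights on the circle.* Write $a=-\log\rho=\sum a_ke^{ik\theta}$ and $a_-=\sum_{k<0}a_kz^k$. Let $\phi=\sum_{k\ge1}\phi_kz^{-k}$ be either $-nF$ or $-nF+\frac12a_-$. We claim that
$$
\log\mathrm{Gram}(e^\phi z^j)_{0\le j<D}=\sum_kk\phi_k^2+o(1),\qquad\log\Sigma(e^\phi\mathrm{Pol}_D)=-\phi(1)-\phi(-1)+o(1).\tag{3.7}
$$

For even $D'\ge D$, the elements $q$ of $e^\phi\mathrm{Pol}_{D'}$ have negligible components below the mode $-Cn$. Hence $\|q\|\le CD'\|Sq\|$. Lemma 3.1(a), applied to the measure $|e^\phi|^2d\theta$, now shows that the compression of $S$ to this space has an inverse of norm $O(D'^C)$.

As in Lemma 3.4(a), $e^\phi\mathrm{Pol}_{D'+2}$ is within $O(D'^{-k})$ of $e^\phi\mathrm{Pol}_{D'}\oplus\operatorname{span}(z^{D'},z^{D'+1})$, for every $k$. Adding these two modes leaves the Gram determinant and $\Sigma$ unchanged, because $S$ is tridiagonal. We may therefore let $D'\to\infty$ with $n$ fixed, at negligible cost.

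The first formula in (3.7) is then the strong Szegő theorem. For the second, the measure (1.1) on the circle is the Weyl measure of $\mathrm{Sp}(D')$. Johansson's theorem [15] states that, for a smooth even function $v$ of mean zero,
$$
\log\mathbb E_{\mathrm{Sp}(D')}\prod_{j\le D'/2}e^{v(\theta_j)}\longrightarrow\tfrac12\sum_{k\ge1}kv_k^2-\sum_{k\ge1}v_{2k}.
$$
Apply it with $v=2\operatorname{Re}\phi$, square the expectation, and divide by the Gram determinant. This proves (3.7).

*Step 3: the Gram determinant.* Let $X=\omega f\bar\omega$, where $f$ acts on the mode $j$ by $f(x_j)$. Writing $f(x)=\int\hat f(t)e^{itx}dt$, we have
$$
X_{jk}=\int\hat f(t)e^{it(x_j+x_k)/2}\big\langle e^{i(k-j)\theta}e^{in(\Theta(\theta-t/2n)-\Theta(\theta+t/2n))}\big\rangle\,dt .
$$
This formula has three consequences.

* The entries of $X$, and likewise those of $e^{\tau X}$, decay faster than any power of $|j-k|$, uniformly in $n$. The same holds for $(\Pi e^{\tau X}\Pi)^{-1}$, since its iterated commutators with the mode number are bounded.
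* For fixed $j,k$, we have $X_{jk}=a_{j-k}+o(1)$.
* We have $X_{jj}=\langle f(x_j-\Theta')\rangle+O(n^{-2})$, and the sum of these entries over $j\ge Cn$ is negligible.

Let $\mathcal T$ be the span of the functions $\omega z^j$ with $j\ge D$, and put $\mathcal U=\omega\mathcal H=H^2\cap\mathcal T^\perp$. The space $\mathcal T$ is negligibly close to a subspace of $H^2$, and $X$ vanishes on it. Hence
$$
\frac{\mathrm{Gram}(\hat{\mathsf c}\,e^{-nF}z^j)}{\mathrm{Gram}(\hat{\mathsf c}\,z^j)}=\mathrm{Gram}(e^{-nF}z^j)\,\det(\Pi e^X\Pi)\,e^{-\sum_{j\ge0}f(x_j)}\,(1+o(1)).
$$

We now use the usual operator proof of Szegő's theorem; cf. [19]. We have
$$
\partial_\tau\log\det(\Pi e^{\tau X}\Pi)=\operatorname{Tr}\Pi X+\operatorname{Tr}\big[(\Pi e^{\tau X}\Pi)^{-1}\Pi e^{\tau X}\Pi_-X\Pi\big].
$$
By dominated convergence, we may replace $X$ by $a$ in the last trace. Wiener–Hopf factorisation evaluates that trace as $\tau\sum_{k\ge1}ka_k^2$. The midpoint rule gives
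$$
\operatorname{Tr}\Pi X-\sum_{j\ge0}f(x_j)=\Big\langle n\int_{-\rho+1/n}^{-\mu+1/n}f\,dx\Big\rangle+o(1).
$$
By (3.6) and (3.7), the logarithm of the ratio of Gram determinants is therefore
$$
n^2\sum_kkF_k^2-n\Big\langle\rho\log\frac\rho\mu\Big\rangle+\Big\langle\frac{b_0}\rho\Big\rangle-\frac{b_0}\mu+\Big\langle\log\frac\rho\mu\Big\rangle+\frac12\sum_{k\ge1}ka_k^2+o(1).\tag{3.8}
$$

*Step 4: the indefinite factor.* Write $e^{X/2}H^2=(1+\Gamma)H^2$, where
$$
\Gamma=\Pi_-e^{X/2}\Pi\,(\Pi e^{X/2}\Pi)^{-1}.
$$
Define $\Gamma_\infty$ in the same way, with $a$ in place of $X$. By Step 3, the entries of both operators decay rapidly in both indices, and $\Gamma-\Gamma_\infty\to0$ entrywise.

Both $e^{X/2}$ and $e^{a_-/2}$ preserve $\mathcal T^\perp$, and $e^{a/2}H^2=e^{a_-/2}H^2$. It follows that $e^{X/2}\mathcal U$ is negligibly close to $(1+\Gamma)\mathcal U$, and that $e^{a_-/2}\mathcal U$ is negligibly close to $(1+\Gamma_\infty)\mathcal U$.

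Let $\mathsf t$ be the inverse of the compression of $S$ to $\mathcal U$, extended by zero. By Step 2, $\|\mathsf t\|\le n^C$, and its matrix is antisymmetric. The modes $0\le k\le cn$ are almost in $\mathcal U$. In this range, up to negligible errors,
$$
\mathsf t_{j,k+1}-\mathsf t_{j,k-1}=2i\delta_{jk},\qquad\mathsf t_{j,-1}=0 .
$$
These relations determine the entries with $k$ odd, and antisymmetry determines those with $j$ odd. For $j$ and $k$ both even, they give $\mathsf t_{jk}=\mathsf t_{jj}=0$. So these entries are bounded, and they are independent of $n$ up to negligible errors.

Now put $V_\Gamma=\Gamma^*S+S\Gamma+\Gamma^*S\Gamma$. Then
$$
\frac{\Sigma((1+\Gamma)\mathcal U)}{\Sigma(\mathcal U)}=\frac{|\det(1+\mathsf tV_\Gamma)|}{\det(1+P_{\mathcal U}\Gamma^*\Gamma)}.
$$
Conjugate by a large power of $1+j$ and use the rapid decay of $V_\Gamma$. We find that the right-hand side changes by $o(1)$ when $\Gamma$ is replaced by $\Gamma_\infty$.

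For $\Gamma_\infty$, Step 2 evaluates this ratio and shows that it is bounded away from zero. The resolvent identity then gives a polynomial bound for the inverse of the compression of $S$ to $(1+\Gamma)\mathcal U$. The negligible displacements of subspaces above, including the one in Step 1, are therefore harmless. By (3.7) with $\phi=-nF+\frac12a_-$,
$$
\log\Sigma(\mathsf c\mathcal H)=n\big(F(1)+F(-1)\big)+\tfrac14\big(h(1)+h(-1)\big)-\tfrac12\langle h\rangle+o(1).
$$
Adding this to (3.8), and using $\mathcal S(h)=\langle h\rangle+\sum_{k\ge1}ka_k^2$, proves Proposition 2.3. ∎

## A Appendix

**The boundary layer integrals.** We show that
$$
\int_0^\infty s^2(k_0-1)\,ds=-\alpha,\qquad\int_0^\infty s^3(k_0-1)\,ds=\beta-\frac34,\qquad\int_0^\infty s^2(k_1-s)\,ds=\frac7{12}-\frac\beta3.\tag{A.1}
$$
The subtracted functions $1$ and $s$ are obtained by replacing $M$ with $\sqrt{2\pi}e^{x^2/2}$ in the definitions of $k_0$ and $k_1$. Restrict all the $x$-integrals to $x\le X$, and let $X\to\infty$.

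Up to $o(1)$, the three subtracted double integrals are polynomials in $X$. Gaussian moments give their constant terms as $0$, $\frac34$ and $-\frac7{12}$.

In the other three double integrals, integrate first in $s$ and use $M'=xM+1$. This leaves the integrals over $x\le X$ of
$$
\frac{M''}M=1+x(\log M)',\qquad\frac{M'''}M,\qquad\frac{M''M'''-MM^{(5)}}{6M^2}=-\frac12\frac{M'''}M-\frac x6\Big(\frac{M'''}M\Big)'.
$$
Their constant terms are $-\alpha$, $\beta$ and $-\beta/3$. This proves (A.1).

*Proof of Lemma 2.4.* Put $r=n\mu$. Since the form is tridiagonal, up to a negligible error we have
$$
\log\mathcal P[\mu]=\sum_{j\ge1}g(2j),\qquad g(k)=\log\frac{\Gamma(k,r)}{\Gamma(k)},
$$
where $\Gamma(k,r)$ is the incomplete gamma function. Write $x=(k-r)/\sqrt r$. Laplace's method gives
$$
g(k)=(k-\tfrac12)\log r-r-\log\Gamma(k)+\log M(x)-\frac{M'''(x)}{6\sqrt r\,M(x)}+\text{error}.
$$
Let $r+l$ be an integer with $l\sim\sqrt r\log r$. The errors sum to $o(1)$ over $k\le r+l$, and the later terms are negligible.

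We sum over $k\le r+l$, using the asymptotics of the Barnes function and the midpoint rule. Up to $o(1)$, the first three terms together, the fourth term and the fifth term give respectively
$$
\begin{gathered}
-\frac{r^2}4-\frac{r+l}2\log2\pi+\frac{\log r}{12}-\zeta'(-1)-\frac{l^3}{6r}+\frac{l^4}{24r^2},\\
-\frac r2\log r+r+\alpha\sqrt r+\frac{\log r}4+1+\frac{2l+1}4\log2\pi+\frac{l^3}{6r}+\frac{l^2}{4r},\\
-\frac\beta6-\frac{l^2}{4r}-\frac{l^4}{24r^2}.
\end{gathered}
$$
The terms containing $l$ cancel. The resulting sum $\sum_kg(k)$ is the known expansion for the complex Ginibre disc [9].

Next, let $J=\lfloor r^{1/4}\rfloor$. Summing directly for $j\le J$, and using the Euler–Boole formula for $j>J$, we find
$$
\begin{aligned}
\sum_{j\ge1}\big(g(2j)-g(2j-1)\big)&=J\log r-\sum_{j\le J}\log(2j-1)-\tfrac12g(2J+\tfrac12)+o(1)\\
&=\frac r2+\frac14\log\frac{\pi r}2+o(1).
\end{aligned}
$$
Adding the two sums yields
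$$
2\log\mathcal P[\mu]=-\frac{r^2}4-\frac r2\log r+\frac{3-\log2\pi}2\,r+\alpha\sqrt r+\frac7{12}\log r+1+\frac{\log\pi}2-\zeta'(-1)-\frac\beta6+o(1).
$$
This is $\mathcal F_n[\mu]+o(1)$, since $\mathrm{f.p.}\int_{\mathbb D}y^{-2}dA=-2$. ∎
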